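\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\ga{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\si{\sigma}
\def\th{\theta}
\def\ol{\overline}
\def\wt{\widetilde}
\def\Per{\mathrm{Per}}
\def\HPer{\mathrm{HPer}}
\def\RH{\mathrm{RH}}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}

\title{\bf The Cayley Cubic and\\[2mm] the Dynamics of Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
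Two theorems of Iwasaki and Uehara state that, for all parameters, the nonlinear monodromy of Painlev\'e VI along a non-elementary loop is chaotic and has $\l^n+O(1)$ isolated periodic points of period $n$. We give a short proof. Periodic points are counted on the singular cubic surface itself, and a semicontinuity argument reduces the count to a $2\times2$ determinant on the Cayley cubic. No fixed point formula, index theory of periodic curves, explicit resolution or stratification of the parameter space is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our purpose is to give a short proof of the two main theorems of Iwasaki and Uehara \cite{IU3} on the sixth Painlev\'e equation. These extend to all parameters what was known for generic ones \cite{IU1}. There are two obstacles to the extension: the character variety becomes a singular cubic surface, and periodic points may fill curves on its resolution. In \cite{IU3} the parameter space is stratified, the resolution is constructed as a six-point blow-up, and the action on its cohomology is analysed. The count then comes from the theory of \cite{IU2}, which adapts S.~Saito's fixed point formula \cite{Saito} and controls its local indices along periodic curves.

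We count instead on the singular surface. There the fixed points of each iterate are isolated, and they remain bounded when the parameters move. By semicontinuity, the number of them on the smooth locus differs from the generic number by at most the total multiplicity of the singular ones. This multiplicity is bounded independently of the period, by an argument of Shub and Sullivan applied in the ambient space $\C^3$. Up to a bounded error the count is therefore the same for all parameters, and it can be read off from the Cayley cubic, where the map is monomial.

To state the theorems, let $\k=(\k_0,\dots,\k_4)\in\C^5$, with $2\k_0+\k_1+\k_2+\k_3+\k_4=1$, be the parameters of Painlev\'e VI, and let $z\in Z:=\P^1\setminus\{0,1,\infty\}$. The meromorphic solution germs at $z$ of the equation, in its Hamiltonian form, constitute a smooth complex surface $\M_z(\k)$; see \cite{IIS1,IIS2}. Continuation along $\ga\in\pi_1(Z,z)$ defines an automorphism $\ga_*$ of this surface, the {\sl nonlinear monodromy map}. The Riemann--Hilbert correspondence maps $\M_z(\k)$ onto an affine cubic surface and contracts finitely many curves, called {\sl Riccati curves}. We write $\l(\ga)$ for the first dynamical degree of the map that $\ga_*$ induces on the cubic.

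\begin{definition}\label{def:elementary}
Let $\ga_1,\ga_2,\ga_3$ be the standard loops around $0,1,\infty$. A loop is {\sl non-elementary} if it is not conjugate to a power of any $\ga_i$.
\end{definition}

\begin{definition}\label{def:chaos}
We call an invariant Borel probability measure {\sl chaotic} if it has positive entropy, is mixing and hyperbolic of saddle type, has a product structure along local stable and unstable manifolds, and has a dense set of saddle periodic points in its support.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{IU3}}]\label{thm:main1}
Let $\k$ be arbitrary and let $\ga$ be non-elementary.
\begin{enumerate}
\item The nonwandering set $\Omega(\ga)$ of $\ga_*$ is compact. For every $Q\notin\Omega(\ga)$ the trajectory $\ga_*^nQ$ tends to infinity in $\M_z(\k)$, as $n\to+\infty$ or as $n\to-\infty$.
\item The set $\Omega(\ga)$ carries a chaotic measure $\mu_\ga$, with
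\[
h_{\mu_\ga}(\ga_*)=h_{\mathrm{top}}(\ga_*)=\log\l(\ga).
\]
It is the only measure of maximal entropy.
\end{enumerate}
\end{theorem}

A {\sl periodic curve} is a curve fixed pointwise by some iterate. Let $\Per_n^i(\ga;\k)$ be the set of isolated fixed points of $\ga_*^n$, and $\HPer_n(\ga;\k)$ the subset of saddles. We count points with multiplicity, the multiplicity being the colength of the ideal generated by the components of $\ga_*^n-\id$ in local coordinates.

\begin{theorem}[{\cite[Theorem 1.6]{IU3}}]\label{thm:main2}
Let $\k$ be arbitrary and let $\ga$ be non-elementary. Every irreducible periodic curve of $\ga_*$ is a Riccati curve, each set $\Per_n^i(\ga;\k)$ is finite, and as $n\to\infty$,
\begin{gather}
\#\Per_n^i(\ga;\k)=\l(\ga)^n+O(1),\label{eqn:count}\\
\#\Per_n^i(\ga;\k)\sim\#\HPer_n(\ga;\k)\sim\l(\ga)^n.\label{eqn:saddles}
\end{gather}
\end{theorem}

\begin{remark}
The direction of time in Theorem \ref{thm:main1}(1) is left unspecified in \cite{IU3}. Both directions must be allowed. The stable manifold of a saddle off the Riccati curves gives a nonconstant entire curve in $\C^3$. By Liouville's theorem it contains points outside $\Omega(\ga)$, and their forward orbits are bounded.
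\end{remark}

Like \cite{IU3}, we quote the Riemann--Hilbert correspondence \cite{IIS1,IIS2} and the general construction of invariant measures by Bedford--Diller and Dujardin \cite{BD,Dujardin}. We do not simplify these two inputs, and the second plays no part in the proof of \eqref{eqn:count}. No result of \cite{IU2} or \cite{IU3} is used.

The closest other works are those of Cantat and Loray \cite{CL} and Cantat \cite{Cantat}. They compute the entropy for all parameters and transfer the theory of H\'enon maps to the cubic surfaces. The idea of deforming to the Cayley cubic comes from there: in \cite{Cantat} it serves to identify the germ of the map at infinity. What we add is its use, together with the Shub--Sullivan argument at the singular points, to count periodic points. For general birational surface maps, counts based on Saito's formula appear in \cite{Xie,DNT}. Li \cite{Li} has recently obtained $\l^n+o(\l^n)$ in full generality, with a weaker error term than that of \eqref{eqn:count}.

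Two assertions of Theorem \ref{thm:main1}, the escape of {\sl every} wandering point and the uniqueness of the measure, need more than the arguments written in \cite{IU3}. We prove them by adapting the methods of Bedford, Lyubich and Smillie \cite{BS2,BS3,BLS}. A general uniqueness criterion, based on countable Markov shifts, has recently been given by Luo and Zhou \cite{LZ}.

Section \ref{sec:pre} collects general facts, and Section \ref{sec:cubic} describes the cubic surfaces near infinity. Section \ref{sec:count} contains the counting argument, which is the heart of the paper. Section \ref{sec:ergodic} treats recurrence and uniqueness. In Section \ref{sec:proofs} we return to Painlev\'e VI.

\section{Preliminaries}\label{sec:pre}

We begin with the argument of Shub and Sullivan \cite{SS}, phrased for ideals rather than indices. In this form it does not require the fixed point to be isolated, and it can be restricted to a singular subvariety.

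\begin{lemma}\label{lem:SS}
Let $g$ be a holomorphic self-map of a complex manifold and let $p$ be a point. For each $n\ge1$ with $g^n(p)=p$, let $I_n\subset\O_p$ be the ideal generated by the components of $g^n-\id$. Then only finitely many distinct ideals $I_n$ occur.
\end{lemma}

\begin{proof}
Replacing $g$ by its first iterate that fixes $p$, we may assume $g(p)=p$. Let $q$ be a common multiple of the orders of those eigenvalues of $dg(p)$ that are roots of unity. Given $n$, put $d=\gcd(n,q)$ and $h=g^d$. In local coordinates write $h^j(y)-h^j(x)=A_j(x,y)(y-x)$, where $A_j$ is a holomorphic matrix with $A_j(p,p)=dh(p)^j$. Telescoping gives
\[
g^n(x)-x=\Bigl(\sum_{0\le j<n/d}A_j\bigl(x,h(x)\bigr)\Bigr)\bigl(h(x)-x\bigr).
\]
At $p$ the matrix in parentheses has eigenvalues $\sum_{j<n/d}\zeta^{dj}$, where $\zeta$ runs over the eigenvalues of $dg(p)$. Such a sum vanishes only if $\zeta^n=1\ne\zeta^d$. But $\zeta^n=1$ implies $\zeta^q=1$, and hence $\zeta^d=1$. So the matrix is invertible and $I_n=I_{\gcd(n,q)}$.
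\end{proof}

The first dynamical degree of a birational map $f$ of a smooth projective surface is the exponential growth rate of $(f^n)^*$ on $H^{1,1}$. It equals $\lim((f^n)^*H\cdot H)^{1/n}$ for any nef and big divisor $H$, and it is the same for $f$ and $f^{-1}$.

The next theorem is a special case of the results of \cite{DF,BD} and \cite[Theorems 1 and 2, \S5]{Dujardin}. Its hypothesis makes algebraic stability and the summability condition of \cite{BD} automatic.

\begin{theorem}[\cite{DF,BD,Dujardin}]\label{thm:BD}
Let $f$ be a birational map of a smooth projective rational surface, with first dynamical degree $\l>1$. Suppose there are points $p_+\ne p_-$ such that $f^{\pm1}$ is holomorphic off $p_\mp$ and fixes $p_\pm$. Then there are positive closed $(1,1)$-currents $T^\pm$ with the following properties.
\begin{enumerate}
\item For every smooth closed $(1,1)$-form $\alpha$, the sequence $\l^{-n}(f^{\pm n})^*\alpha$ converges to a multiple of $T^\pm$.
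\item The product $\mu=T^+\wedge T^-$ is a chaotic measure that charges no algebraic curve, and $h_\mu(f)=h_{\mathrm{top}}(f)=\log\l$.
\item The support of $\mu$ contains at least $(1-o(1))\l^n$ saddle fixed points of $f^n$.
\end{enumerate}
\end{theorem}

For uniqueness, and only there, we need a standard fact of smooth ergodic theory. It is reviewed in the present setting in \cite[\S2]{BLS}.

\begin{theorem}[\cite{LS,LY}]\label{thm:pesin}
Let $f$ be an automorphism of a complex surface, and $\nu$ a compactly supported ergodic probability measure of positive entropy. Then $\nu$ has a positive and a negative Lyapunov exponent, and almost every unstable manifold $W^u(x)$ is an injectively immersed complex curve. Moreover there is a measurable partition $\xi$, with conditional measures $\nu_x$, such that the partitions $\xi_n=f^{-n}\xi$ satisfy the following.
\begin{enumerate}
\item For almost every $x$, the atom $\xi(x)$ is a relatively compact neighborhood of $x$ in $W^u(x)$, and the atoms $\xi_n(x)$ decrease, with diameters tending to $0$.
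\item $-\int\log\nu_x(\xi_n(x))\,d\nu(x)=n\,h_\nu(f)$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\section{Cubic Surfaces near Infinity}\label{sec:cubic}

The facts in this section are essentially known from \cite{IU1,CL,Cantat}; we give direct proofs. Throughout, $\{i,j,k\}=\{1,2,3\}$. For $\th\in\Theta:=\C^4$ let $S(\th)\subset\C^3$ be the zero set of
\[
P_\th(x)=x_1x_2x_3+x_1^2+x_2^2+x_3^2-\th_1x_1-\th_2x_2-\th_3x_3+\th_4,
\]
and let $\ol S(\th)$ be its closure in $\P^3$, with $x_i=X_i/X_0$. The plane at infinity cuts out the triangle $L$ with sides $L_i=\{X_0=X_i=0\}$ and vertices $p_i=L_j\cap L_k$. Let $L_i^\circ=L_i\setminus\{p_j,p_k\}$. The surface is smooth along $L$, since its homogeneous equation has nonzero $X_i$-derivative on $L_i^\circ$ and nonzero $X_0$-derivative at the vertices.

It follows that $\ol S(\th)$ has finitely many singular points and is not a cone. Such a cubic is rational and has only simple singularities \cite{BW}. Let $\pi:\wt S\to\ol S(\th)$ be its minimal resolution and put $M=\wt S\setminus L$. The exceptional set $E\subset M$ is a finite union of smooth rational curves. Automorphisms of $S(\th)$ lift to $M$, and we keep the same names for the lifts.

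Let $\si_i$ be the involution of $\C^3$ that fixes $x_j,x_k$ and replaces $x_i$ by
\begin{equation}\label{eqn:sum}
x_i'=\th_i-x_i-x_jx_k.
\end{equation}
It preserves $P_\th$, and on $S(\th)$ we also have
\begin{equation}\label{eqn:prod}
x_ix_i'=x_j^2+x_k^2-\th_jx_j-\th_kx_k+\th_4.
\end{equation}
Since the singularities are simple, the residue of $dx_1\wedge dx_2\wedge dx_3/P_\th$ lifts to a nowhere vanishing holomorphic $2$-form $\omega$ on $M$. Each $\si_i$ changes its sign, and so preserves the smooth volume form $\vol=\omega\wedge\ol\omega$.

Until Section \ref{sec:proofs} we fix an {\sl admissible} word
\[
f=\si_{i_1}\circ\cdots\circ\si_{i_N}.
\]
This means that $N$ is even, cyclically adjacent indices are distinct, and all three indices occur. Then $f^{-1}$ is admissible too, and the vertices $p_+=p_{i_1}$ and $p_-=p_{i_N}$ are distinct.

\begin{lemma}\label{lem:infinity}
The map $f^{\pm1}$ is holomorphic on $\ol S(\th)\setminus\{p_\mp\}$, jointly with $\th$, and sends $L\setminus\{p_\mp\}$ to $p_\pm$.
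\end{lemma}

\begin{proof}
Formulas \eqref{eqn:sum} and \eqref{eqn:prod} give two expressions for $\si_i$ by quadratic forms in $[X_0:X_i:X_j:X_k]$. On $X_0=0$ they reduce to
\[
[0:-X_jX_k:0:0],\qquad[0:X_j^2+X_k^2:X_iX_j:X_iX_k].
\]
The first is defined on $L_i^\circ$ and the second on $(L_j\cup L_k)\setminus\{p_i\}$. Hence $\si_i$ is holomorphic off $p_i$, jointly with $\th$, contracts $L_i$ to $p_i$, and preserves $L_j^\circ$ and $L_k^\circ$. In particular its image omits $p_j$ and $p_k$, so the next letter of the word can be applied. A point of $L_i^\circ$ stays in $L_i^\circ$ until the first occurrence of $\si_i$ sends it to $p_i$. Once a point is at a vertex, each subsequent letter $\si_l$ moves it to $p_l$.
\end{proof}

The two sides through $p_\pm$ are transverse and are contracted by $f^{\pm1}$, so $df^{\pm1}(p_\pm)=0$. Hence $p_\pm$ has arbitrarily small open neighborhoods $V^\pm$ such that $f^{\pm1}(V^\pm)\subset V^\pm$ and $f^{\pm n}\to p_\pm$ uniformly on $V^\pm$. Their size can be chosen locally uniformly in $\th$. Define closed invariant subsets of $M$ by
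\[
K^\pm=\{x\in M: f^{\pm n}(x)\not\to p_\pm\text{ as }n\to+\infty\},\qquad K=K^+\cap K^-.
\]

\begin{lemma}\label{lem:filtration}
The following hold.
\begin{enumerate}
\item $K$ is compact, and $\pi(K)$ is bounded in $\C^3$ locally uniformly in $\th$.
\item If $C\subset M$ is compact, then the closure of $\bigcup_{n\ge0}f^{\pm n}(C)$ meets $L$ at most in $p_\pm$. It is a compact subset of $M$ if $C\subset K^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:infinity}, the set $V^-\cup f^{-1}(V^+)$ is a neighborhood of $L$, locally uniformly in $\th$. It is disjoint from $K$.

(2) Take $V^-$ disjoint from $C$. The complement of $V^-$ is forward invariant. So for $n\ge1$ the set $f^n(C)$ lies in the compact set $f(\wt S\setminus V^-)$, which meets $L$ only in $p_+$. If $C\subset K^+$, then $f^n(C)$ also avoids $V^+$. The other sign is symmetric.
\end{proof}

\begin{lemma}\label{lem:green}
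The first dynamical degree $\l$ of $f$ on $\wt S$ is greater than $1$ and independent of $\th$. The limits
\[
G^\pm=\lim_{n\to\infty}\l^{-n}\log\bigl(1+\|\pi\circ f^{\pm n}\|^2\bigr)^{1/2}
\]
are locally uniform on $M$. They are continuous and plurisubharmonic, satisfy $G^\pm\circ f^{\pm1}=\l G^\pm$, vanish on $K^\pm$, and are positive and pluriharmonic off $K^\pm$.
\end{lemma}

\begin{proof}
Put $\ell=(\log^+|x_1|,\log^+|x_2|,\log^+|x_3|)$. Let $s_i$ be the linear map of $\R^3$ that replaces the $i$-th entry by the sum of the other two. We claim that
\[
\ell\circ\si_i=s_i\ell+O(1)\quad\text{outside any neighborhood of }p_i.
\]
There we have $|x_i|=O(r)$ with $r=\max(1,|x_j|,|x_k|)$, and we may assume that $r$ is large. If $|x_j|$ and $|x_k|$ are both large, \eqref{eqn:sum} gives $|x_i'|\asymp|x_jx_k|$. If one of them is bounded, \eqref{eqn:sum} gives $|x_i'|=O(r)$ and \eqref{eqn:prod} gives $|x_ix_i'|\asymp r^2$, so $|x_i'|\asymp r$. This proves the claim. Composing as in Lemma \ref{lem:infinity}, we get
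\begin{equation}\label{eqn:tropical}
\ell\circ f=s\ell+e,\qquad s=s_{i_1}\cdots s_{i_N},
\end{equation}
where $e$ is bounded outside any $V^-$.

Consider the basis $v_1=(0,1,1)$, $v_2=(1,0,1)$, $v_3=(1,1,0)$. The map $s_i$ fixes $v_j,v_k$ and sends $v_i$ to $v_j+v_k$. As all indices occur, each $sv_l$ is a combination, with positive integer coefficients, of the two vectors $v_j$ with $j\ne i_1$. By Perron's theorem there is a number $\l\ge2$, depending only on the word, such that $\l^{-n}s^n$ tends to a nonzero matrix $\Pi$. The entries of $\Pi$ are nonnegative.

Near a point of $L_l^\circ$ the equation $P_\th=0$ shows that $x_l$ is bounded, while the other two coordinates have simple poles. By \eqref{eqn:tropical}, the entries of $s^nv_l$ are then the pole orders along $L_l$ of the components of $f^n$. The plane section $L$ is nef and big on $\wt S$, with $L\cdot L_l=1$. Thus $(f^n)^*L\cdot L=\sum_l\|s^nv_l\|_\infty\asymp\l^n$, and $\l$ is the first dynamical degree.

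On $M\setminus V^-$ the functions
\[
\l^{-n}\ell\circ f^n=(s/\l)^n\ell+\sum_{0\le a<n}\l^{-a-1}(s/\l)^{n-1-a}\,e\circ f^a
\]
converge locally uniformly to a function $\Pi\ell+O(1)$, whose largest entry is $G^+$. Since $V^-$ is arbitrarily small, this gives the convergence on $M$. Continuity, plurisubharmonicity and the functional equation follow, and $G^+=0$ on $K^+$ by Lemma \ref{lem:filtration}.

Near a vertex $p_i$ the equation gives $|x_j|\asymp|x_i/x_k|$, so all three entries of $\ell$ tend to infinity. Hence $G^+>0$ near $p_+$. There $G^+$ is also the limit of the pluriharmonic functions $\l^{-n}\log|x_{i_1}\circ f^n|$. The functional equation extends both properties to $M\setminus K^+$. For $G^-$, apply the same argument to $f^{-1}$.
\end{proof}

\section{Periodic Points on Singular Cubic Surfaces}\label{sec:count}

We now regard $f=f_\th$ as a polynomial automorphism of $\C^3$ and let $\th$ vary. Let $Y_n\subset\Theta\times\C^3$ be the analytic subspace, possibly non-reduced, defined by
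\[
P_\th(x)=0,\qquad f_\th^n(x)=x.
\]
By Lemma \ref{lem:filtration}(1) the projection $Y_n\to\Theta$ is proper. Its fibers are compact analytic subsets of $\C^3$, and so they are finite. To a point $x$ of the fiber over $\th$ we give the multiplicity
\begin{equation}\label{eqn:mult}
\dim_\C\,\O_{\C^3,x}\big/\bigl(P_\th,\ f_\th^n-\id\bigr)<\infty.
\end{equation}
At a smooth point of $S(\th)$ this is the usual multiplicity of a fixed point. Let $a_n(\th)$ be the sum of these multiplicities over the smooth points of $S(\th)$, and $b_n(\th)$ their sum over the singular points.

\begin{proposition}\label{prop:deform}
There are integers $d_n$, independent of $\th$, such that
\begin{equation}\label{eqn:sandwich}
a_n(\th)\le d_n\le a_n(\th)+b_n(\th).
\end{equation}
For each $\th$ the sequence $b_n(\th)$ is bounded. Consequently $a_n(\th)=d_n+O(1)$.
\end{proposition}

\begin{proof}
The function $a_n$ is lower semicontinuous. Indeed, near a smooth point of $S(\th)$, two of the $x_i$ serve as coordinates on all nearby surfaces. The fixed points of $f^n$ are then given by two holomorphic equations in two unknowns, and the total multiplicity of an isolated solution is conserved under perturbation.

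The function $a_n+b_n$ is upper semicontinuous. Indeed, the direct image of $\O_{Y_n}$ under the finite map $Y_n\to\Theta$ is coherent, and $a_n(\th)+b_n(\th)$ is the dimension of its fiber at $\th$.

The surface $S(\th)$ is smooth off the zero set of the discriminant. This is a proper algebraic subset of $\Theta$, as one sees by varying $\th_4$, so its complement is open, dense and connected. On the complement $b_n=0$. Hence $a_n$ is continuous there, and equals a constant $d_n$. The two semicontinuity properties now give \eqref{eqn:sandwich} everywhere.

Finally, apply Lemma \ref{lem:SS} to $f_\th:\C^3\to\C^3$. At each of the finitely many singular points of $S(\th)$, the number \eqref{eqn:mult} takes only finitely many values as $n$ varies.
\end{proof}

It remains to compute $a_n$ for one parameter.

\begin{lemma}\label{lem:cayley}
For $\th^*=(0,0,0,-4)$ we have $a_n(\th^*)=\l^n+\l^{-n}-4$.
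\end{lemma}

\begin{proof}
The surface $S(\th^*)$ is the Cayley cubic. The classical formulas $x_i=-t_i-t_i^{-1}$ identify it with the quotient of the torus $\{t\in(\C^\times)^3:t_1t_2t_3=1\}$ by $t\mapsto t^{-1}$. Its singular points come from the four points with $t=t^{-1}$. The involution $\si_i$ lifts to the group automorphism $(t_j,t_k)\mapsto(t_j,t_k^{-1})$. So $f$ lifts to a group automorphism $F$ that fixes these four points and has a matrix $B\in SL_2(\Z)$.

The map $F$ acts through $B$ on the plane of vectors $\tau=(\log|t_i|)_i$, and
\[
\log(1+\|x\|^2)^{1/2}=\|\tau\|_\infty+O(1).
\]
By Lemma \ref{lem:green}, the limit of $\l^{-n}\|B^n\tau\|_\infty$ is finite for all $\tau$ and positive for some. Hence $B$ has spectral radius $\l>1$, and $|\mathrm{tr}\,B^n|=\l^n+\l^{-n}$.

The fixed points of $f^n$ come from the solutions of $F^n(t)=t$ and of $F^n(t)=t^{-1}$. The two numbers of solutions add up to
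\[
|\det(B^n-I)|+|\det(B^n+I)|=2(\l^n+\l^{-n}).
\]
The four points with $t=t^{-1}$ solve both equations and contribute $8$. Every other solution solves just one, and these solutions are identified in pairs on the smooth locus. The resulting fixed points are simple, because the derivative there is conjugate to $\pm B^n$.
\end{proof}

\begin{theorem}\label{thm:per}
For every $\th$, all periodic curves of $f:M\to M$ lie in $E$. The isolated fixed points of $f^n$ in $M$ form a finite set, of total multiplicity $\l^n+O(1)$.
\end{theorem}

\begin{proof}
The map $\pi$ identifies $M\setminus E$ with the smooth locus of $S(\th)$. So $f^n$ has finitely many fixed points off $E$, which proves the first assertion. By Proposition \ref{prop:deform} and Lemma \ref{lem:cayley}, their total multiplicity is
\[
a_n(\th)=a_n(\th^*)+O(1)=\l^n+O(1).
\]

Now let $x\in E$ be an isolated fixed point of some $f^n$, and suppose that it lies on only one component $C\cong\P^1$ of $E$. Then $f^n(C)=C$, so $f^n|_C$ is a power of the first return map $g$ of $C$. This power is not the identity, because $x$ is isolated. A nontrivial power of a M\"obius transformation has the same fixed points as the transformation itself, so $x$ is one of the at most two fixed points of $g$. (A similar remark is used in \cite[\S7]{Xie}.) Adding the intersection points of the components, we obtain one finite set that contains the isolated fixed points on $E$ of all iterates. By Lemma \ref{lem:SS}, applied on $M$, their multiplicities are bounded.
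\end{proof}

\section{Recurrence and Maximal Entropy}\label{sec:ergodic}

By Lemmas \ref{lem:infinity} and \ref{lem:green}, Theorem \ref{thm:BD} applies to $f$ on $\wt S$. It yields currents $T^\pm$ and a chaotic measure $\mu$ with $\mu(L)=0$. By Poincar\'e recurrence, every invariant probability measure on $M$, and in particular $\mu$, is supported on $K$.

Apply Theorem \ref{thm:BD}(1) to the pull-back of the Fubini--Study form. We find that $dd^cG^\pm$ is a multiple of $T^\pm$ on $M$. The multiple is nonzero, since $G^\pm$ is nonconstant and attains its minimum on $K\neq\emptyset$. Multiplying $G^\pm$ by positive constants, we may assume
\[
T^\pm=dd^cG^\pm,\qquad\mu=dd^c(G^+T^-)\qquad\text{on }M.
\]
Both results of this section rest on the following analogue of a convergence theorem of Bedford and Smillie \cite{BS2,BS3}. The invariant volume shortens its proof.

\begin{lemma}\label{lem:disc}
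Let $D\subset M$ be an embedded holomorphic disc, and let $\chi\not\equiv0$ be the square of a smooth real function with compact support in $D$. Put $m=\chi\,dd^c(G^+|_D)$ and let $\|m\|$ be its mass. Then on $M$,
\[
R_n:=\l^{-n}f^n_*(\chi[D])\longrightarrow\|m\|\,T^-,\qquad f^n_*m\longrightarrow\|m\|\,\mu.
\]
\end{lemma}

\begin{proof}
Let $\|R_n\|$ be the mass for a K\"ahler form on $\wt S$, and put $A_n=\max_{0\le k\le n}\|R_k\|$. For a continuous $1$-form $\eta$ on $\wt S$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:CS}
\l^{-n}\int_Dd\chi\wedge(f^n)^*\eta=O\bigl(\l^{-n/2}\|R_n\|^{1/2}\bigr)=o(A_n).
\end{equation}
From any sequence of integers $n\to\infty$ we can extract a subsequence along which $R_{n-k}/A_n$ converges on $\wt S$ to a current $R^{(k)}$, for every $k\ge0$. These currents are positive, have mass at most $1$, and are closed by \eqref{eqn:CS}. By Lemma \ref{lem:filtration}(2) they vanish on a common neighborhood of $L\setminus\{p_+\}$. As positive closed $(1,1)$-currents do not charge points, they have no mass on $L$.

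Write $R^{(k)}=\alpha_k+dd^cu_k$, with $\alpha_k$ harmonic and $u_k$ of mean zero. The mass bound shows that the $\alpha_k$ are bounded in a finite-dimensional space and that the $u_k$ are bounded in $L^1(\wt S)$. Near $p_-$ we have $dd^cu_k=-\alpha_k$, so the $u_k$ are uniformly bounded on some $V^-$. On $M$,
\[
R^{(0)}=\l^{-k}(f^{-k})^*R^{(k)}=\l^{-k}(f^{-k})^*\alpha_k+\l^{-k}dd^c(u_k\circ f^{-k}).
\]
For a compact set $C\subset M$, Lemma \ref{lem:filtration}(2) provides a compact set $C'\subset M$ with $f^{-k}(C)\subset V^-\cup C'$ for all $k$. Since $f$ preserves volume,
\[
\int_C|u_k\circ f^{-k}|\,d\vol\le\vol(C)\sup_{V^-}|u_k|+\int_{C'}|u_k|\,d\vol=O(1).
\]
Let $k\to\infty$ along a sequence for which $\alpha_k$ converges. Theorem \ref{thm:BD}(1) then shows that $R^{(0)}=cT^-$ on $M$ for some constant $c$.

For a test function $\varphi$ on $M$, the relation $G^+=\l^{-n}G^+\circ f^n$ gives
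\begin{align*}
\langle f^n_*m,\varphi\rangle&=\int_DG^+\,dd^c(\chi\cdot\varphi\circ f^n)\\
&=\langle R_n,G^+dd^c\varphi\rangle+2\l^{-n}\int_Dd\chi\wedge(f^n)^*(G^+d^c\varphi)+O(\l^{-n}).
\end{align*}
The last two terms are $o(A_n)$ by \eqref{eqn:CS}. Since $G^+$ is continuous, $f^n_*m/A_n\to c\mu$ along our subsequence. The measure $m$ has compact support in $K^+$, so all $f^n_*m$ are supported in one compact subset of $M$. Comparing masses gives $c=\|m\|/\sup_nA_n$.

If $A_n$ were unbounded, every limit $R^{(0)}$ would vanish, although $\|R_n\|=A_n$ for infinitely many $n$. So $A_n$ increases to a finite limit, and both assertions follow.
\end{proof}

\begin{theorem}\label{thm:nonwander}
The nonwandering set of $f:M\to M$ is $K$.
\end{theorem}

\begin{proof}
A point outside $K$ has a neighborhood on which $f^n\to p_+$ or $f^{-n}\to p_-$ uniformly, so it is wandering. Let $x\in K$, and let $U\Subset M$ be a coordinate ball centered at $x$.

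If $U\subset K^+$, the sets $f^n(U)$, $n\ge0$, have equal volume and lie in one compact subset of $M$. Two of them meet, so $f^n(U)\cap U\ne\emptyset$ for some $n>0$. The case $U\subset K^-$ is symmetric.

Otherwise, both $G^+$ and $G^-$ are nonconstant on $U$ and attain their minimum at $x$. By the minimum principle $T^-\ne0$ on $U$, and $G^+$ is not harmonic on some disc $D\subset U$ through $x$. Choose $\chi$ with $m\ne0$. Lemma \ref{lem:disc} shows that $f^n(D)$ meets $U$ for all large $n$.
\end{proof}

\begin{theorem}\label{thm:unique}
The map $f|_K$ has topological entropy $\log\l$, and $\mu$ is its only measure of maximal entropy.
\end{theorem}

\begin{proof}
The first assertion follows from $h_\mu(f)\le h_{\mathrm{top}}(f|_K)\le h_{\mathrm{top}}(f)$ and Theorem \ref{thm:BD}(2). For the second we follow \cite[\S\S2--3]{BLS}. By ergodic decomposition it is enough to consider an ergodic measure $\nu$ of entropy $\log\l$. M\"obius transformations have zero entropy, so $\nu(E)=0$. Take $\xi$ as in Theorem \ref{thm:pesin}, and put
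\[
m_x=dd^c(G^+|_{W^u(x)}),\qquad\rho(x)=m_x(\xi(x))<\infty.
\]

Almost every $x$ lies in the support of $m_x$. Otherwise the minimum principle gives a disc $\Delta\subset W^u(x)$ around $x$ on which $G^+=0$. The maps $\pi\circ f^n:\Delta\to\C^3$ are then locally uniformly bounded, so their derivatives at $x$ are bounded. This contradicts the positive exponent, because the orbit of $x$ returns infinitely often to a compact subset of $M\setminus E$. In particular $\rho>0$ almost everywhere.

Set
\[
p_n(x)=\nu_x(\xi_n(x)),\qquad q_n(x)=\frac{m_x(\xi_n(x))}{\rho(x)}=\l^{-n}\,\frac{\rho(f^nx)}{\rho(x)}\le1.
\]
The function $\log\rho\circ f-\log\rho$ is bounded above. Its Birkhoff averages telescope and tend to $0$ in measure, so its integral is $0$. Therefore
\[
\int\log q_n\,d\nu=-n\log\l=\int\log p_n\,d\nu.
\]
On the other hand, summing over the atoms of $\xi_n$ in each $\xi(x)$ gives $\int(q_n/p_n)\,d\nu\le1$. Since $\log t<t-1$ for $t\ne1$, we conclude that $q_n=p_n$ almost everywhere.

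Thus, for almost every $x$ and all $n$, the probability measures $\nu_x$ and $m_x|_{\xi(x)}/\rho(x)$ agree on a family of atoms of $\xi_n$ of total mass $1$. The diameters of the atoms tend to $0$, so the two measures are equal.

Choose such an $x$, in the support of $m_x$, for which $\nu_x$-almost every point is generic for $\nu$ in Birkhoff's sense. Take a disc $D\subset\xi(x)$ around $x$ and a cutoff with $\chi(x)>0$. Then $m=\chi m_x$ is nonzero and absolutely continuous with respect to $\nu_x$. So the Ces\`aro means of $f^n_*m$ tend to $\|m\|\nu$. By Lemma \ref{lem:disc} they tend to $\|m\|\mu$, and hence $\nu=\mu$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

The passage back to Painlev\'e VI is provided by the following theorem of Inaba, Iwasaki and Saito. The expression of the monodromy in terms of the $\si_i$ is that of \cite{IU1}.

\begin{theorem}[\cite{IIS1,IIS2}]\label{thm:RH}
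For every $\k$ there is a parameter $\th\in\Theta$ such that the Riemann--Hilbert correspondence $\RH:\M_z(\k)\to S(\th)$ is an analytic minimal resolution. It satisfies $\RH\circ\ga_{i*}=\si_i\si_{i+1}\circ\RH$ for $i\in\Z/3\Z$.
\end{theorem}

\begin{proof}[Proofs of Theorems \ref{thm:main1} and \ref{thm:main2}]
The rule $\ga_i\mapsto\si_i\si_{i+1}$ identifies $\pi_1(Z,z)$ with the group of even words in the free product of three groups of order two. The word of $\ga$ is conjugate to a cyclically reduced word $f$. Rotating $f$ by one letter if necessary, we can take the conjugating word to be even. Both theorems are invariant under conjugation of $\ga$, so we may assume that $f$ is the word of $\ga$. If $f$ involved at most two letters, it would be a power of some $\si_i\si_{i+1}$. Since $\ga$ is non-elementary, $f$ is therefore admissible.

By uniqueness of the minimal resolution, $\RH$ lifts to a biholomorphism $\M_z(\k)\to M$. It conjugates $\ga_*$ to $f$ and takes the Riccati curves to the components of $E$. By definition $\l(\ga)=\l$.

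Theorem \ref{thm:main1}(1) now follows from Lemma \ref{lem:filtration}(1), Theorem \ref{thm:nonwander} and the definition of $K$. Part (2) follows from Theorems \ref{thm:BD}(2) and \ref{thm:unique}, with $\mu_\ga$ the pull-back of $\mu$.

Theorem \ref{thm:per} gives all of Theorem \ref{thm:main2} except the count of saddles. For this, note that saddles are isolated and that $\mu$ is supported in $M$. Theorem \ref{thm:BD}(3) then gives
\[
(1-o(1))\l^n\le\#\HPer_n(\ga;\k)\le\#\Per_n^i(\ga;\k)=\l^n+O(1),
\]
which proves \eqref{eqn:saddles}.
\end{proof}

\begin{example}
Suppose that $\k$ corresponds to the Cayley cubic. Each of the four Riccati curves is the projectivized tangent plane of the torus at a point with $t=t^{-1}$. It carries two fixed points of $f^n$, the eigenlines of $B$, and both have multipliers $\l^{\pm2n}$. By Lemma \ref{lem:cayley},
\[
\#\Per_n^i(\ga;\k)=\l(\ga)^n+\l(\ga)^{-n}+4
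\]
for every non-elementary loop. A Pochhammer loop has the word $(\si_1\si_2\si_3)^2$. The map $s_1s_2s_3$ acts on the span of $v_2,v_3$ by $\left(\begin{smallmatrix}1&2\\2&3\end{smallmatrix}\right)$, so $\l=(2+\sqrt5)^2=9+4\sqrt5$, and we recover the count in \cite[Theorem 6.1(7)]{IU3}.
\end{example}

\end{document}
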